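# Modular forms of low weight on the moduli space of polarised K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

For squarefree $d$ we determine, as Hecke modules, all spaces of modular forms of weight at most 17 on the moduli space $\mathcal F_{2d}$ of polarised K3 surfaces. Apart from the Gritsenko lifts, they are described by the vectors of norm $2d$ in the even unimodular lattices of rank 8 and 16. This gives exact dimension formulas in every weight below the canonical weight 19, except 18. We also show, in every weight, that quasi-pullback of the Borcherds form $\Phi_{12}$ commutes with the Hecke operators.

## 1 Introduction

The moduli space of polarised K3 surfaces of degree $2d$ is the 19-dimensional arithmetic quotient $\mathcal F_{2d}=\Gamma\backslash\mathcal D_{2d}$, where $\Gamma=\tilde{\mathrm O}^+(L_{2d})$ and

$$L_{2d}=\langle-2d\rangle\oplus U^{\oplus2}\oplus E_8(-1)^{\oplus2}. \tag{1}$$

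The only characters of $\Gamma$ are $1$ and $\det$ [10]. We write $M_k(\Gamma,\chi)$ for the space of modular forms of weight $k$ and character $\chi$.

Proofs that $\mathcal F_{2d}$ is of general type rest on modular forms of weight less than 19. Kondō [16] and Gritsenko, Hulek and Sankaran [9] obtained forms of small weight from Borcherds' form $\Phi_{12}$ by quasi-pullback [3], [4]: a primitive vector $l\in E_8$ of norm $2d$, orthogonal to $r(l)$ positive roots, gives a form $\Psi_l\in M_{12+r(l)}(\Gamma,\det)$. Peterson [24] searched by computer among far more general Borcherds products, and found the same degrees that the quasi-pullbacks had given.

This raises the question of which modular forms of low weight exist at all, whether or not they are products. The usual dimension formulas do not answer it, because they need large weight. The other standard source of forms is Gritsenko's lift [8] of the space $J_{k-8,d}$ of Jacobi forms.

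We answer the question up to weight 17. For $m\in\{8,16\}$ put

$$A^m_j(\chi)=\bigoplus_{(E,l)}\big(\mathcal H_j(l^\perp)\otimes\chi\big)^{\operatorname{Aut}(E,l)}. \tag{2}$$

The sum is over isomorphism classes of positive definite even unimodular lattices $E$ of rank $m$ with a primitive vector $l$ of norm $2d$. The space $\mathcal H_j$ consists of the harmonic polynomials of degree $j$, and is zero for $j<0$.

**Theorem** (4.3). *Let $d$ be squarefree and $1\le k\le17$. There are isomorphisms of Hecke modules*

$$\begin{aligned}
M_k(\Gamma,1)&\cong J_{k-8,d}\oplus A^8_{k-12}(1)\oplus A^{16}_{k-16}(1),\\
M_k(\Gamma,\det)&\cong A^8_{k-12}(\det)\oplus A^{16}_{k-16}(\det).
\end{aligned}$$

For example, all forms of positive weight at most 11 are Gritsenko lifts, and $\dim M_{12}(\Gamma,\det)$ is the number of vectors of norm $2d$ in an open Weyl chamber of $E_8$. It follows that, in these weights, the root count of [9] is necessary as well as sufficient.

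**Theorem** (4.8). *Let $d$ be squarefree. Let $k\le15$, or let $k\le 17$ and $d<500$. There is a nonzero form of character $\det$ and weight at most $k$ if and only if some $l\in E_8$ of norm $2d$ has $12+r(l)\le k$.*

The appearance of $E_8$ is explained by a second result, which holds for all $d$ and all weights.

**Theorem** (4.6, 4.9). *The Taylor coefficients of $\Phi_{12}$ define Hecke-equivariant maps $A^8_j(\det)\to M_{12+j}(\Gamma,\det)$. The canonical forms of [9] for $d=40,42,43$, and the form of weight 18 for $d=46$, are Hecke eigenforms.*

We use Arthur's classification [1], following its application to Siegel modular forms by Chenevier–Lannes [5] and Chenevier–Taïbi [6]. Horinaga and Ma [13] have applied it to orthogonal modular varieties, for lattices of discriminant $-2$ and cohomological weights. In our case the discriminant is unbounded and the infinitesimal character is singular.

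Three other works are close to ours. Müller and Scheithauer [23] construct non-cuspidal forms on unimodular lattices that are not additive lifts. A comparison of paramodular forms with forms on a definite orthogonal group appears in rank 5 in [7]. The idea of using a restricted lift as an integral kernel is Ikeda's [14].

Like other applications of [1], theorems 4.3 and 4.8 depend on the twisted weighted fundamental lemma; see [2]. We do not prove that the maps of theorem 4.6 are bijective, and we do not settle the remaining Kodaira dimensions.

## 2 Background and definitions

We reverse the sign of (1) and write $L=\langle2d\rangle\oplus2U\oplus2E_8$. The group $G=\mathrm{SO}(L\otimes\mathbb Q)$ is split at every prime, and $G(\mathbb R)=\mathrm{SO}(19,2)$. Until section 4.5, $d$ is squarefree.

We write $\Delta_{12}$ and $\Delta_{16}$ for the cusp forms of level one and weights 12 and 16, and also for their automorphic representations. All $L$-functions have centre $1/2$, and Hecke operators are taken at the primes not dividing $2d$.

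### 2.1 Modular forms as automorphic forms

Let $N$ be $L$ or one of the lattices $l^\perp$ in (2). Then $N_p=N\otimes\mathbb Z_p\cong U^n\oplus\langle\pm2d\rangle$. Let $K_p(N)\subset\mathrm{SO}(N_p)$ be the subgroup acting trivially on the discriminant group, and put $K(N)=\prod_pK_p(N)$. The group $K_p(N)$ is hyperspecial for $p\nmid d$. For $p\mid d$ it is the paramodular parahoric subgroup of [11].

Choose a reflection $s_p$ in a root of each $N_p$, and put $\iota=(-s_p)_p$. This involution normalises $K(N)$.

**Lemma 2.1.** *The holomorphic automorphic forms on $G$ of weight $k$ and level $K(L)$ form the space $M_k=M_k(\Gamma,1)\oplus M_k(\Gamma,\det)$. The automorphic forms on $\mathrm{SO}(l^\perp)$ of weight $\mathcal H_j$ and level $K(l^\perp)$ form the space $A^m_j=A^m_j(1)\oplus A^m_j(\det)$. On the summand with character $\chi$, the involution $\iota$ acts by $(-1)^k\chi(-1)$ and $(-1)^j\chi(-1)$, respectively.*

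*Proof.* Extend a form to the full adelic orthogonal group by requiring right invariance under all $s_p$. It then decomposes according to the action of the rational elements of determinant $-1$. For $L$ there is a single double coset. For $l^\perp$ the double cosets classify the lattices in its genus with a marking of the discriminant form, and gluing identifies these with the pairs $(E,l)$. Finally, $\iota$ acts as the rational element $-1$ does. □

There are no forms of weight $0<k<17/2$ [3], so we assume $9\le k\le17$ through section 4.3. Let $\pi_k$ be the irreducible unitary representation of $G(\mathbb R)$ whose restriction to the identity component is the sum of the lowest weight module $\operatorname{Sym}(\mathfrak p^+)\otimes\mathbb C_k$ and its conjugate. The positive entries of its infinitesimal character are

$$\tfrac{17}2,\ \tfrac{15}2,\ \dots,\ \tfrac12,\quad\text{and}\quad\kappa=\left|k-\tfrac{19}2\right|. \tag{3}$$

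Thus exactly one entry is repeated, and it is not $17/2$.

In a unitary representation with this infinitesimal character, a vector of type $(k;0)$ for $\mathrm{SO}(2)\times\mathrm{SO}(19)$ is killed by $\mathfrak p^-$, by the Casimir identity. Hence the multiplicity of $\pi_k$ equals the multiplicity of this type.

The space $\mathcal F_{2d}$ has one 0-cusp. Let $M_k^0\subset M_k$ be the subspace of forms vanishing there. It is all of $M_k$ for odd $k$, because $-1$ on $2U$ extends to an element of $\Gamma$ of determinant 1.

A cuspidal boundary value at a 1-cusp has normalised exponent $(k-18)/2<0$. A nonzero value at the 0-cusp has exponent $k-19/2$. So by Langlands' criterion [22, I.4.11], $M_k^0$ is exactly the space of square-integrable forms:

$$M_k^0=\bigoplus_{\pi_f}m(\pi_k\otimes\pi_f)\,\pi_f^{K(L)}. \tag{4}$$

Here $m$ denotes multiplicity in the discrete spectrum.

### 2.2 Arthur parameters

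A parameter for $\mathrm{SO}_{2n+1}$ is a formal sum $\psi=\bigoplus\tau_i[a_i]$ of symplectic type and dimension $2n$. Each $\tau_i$ is a unitary cuspidal representation of a general linear group, and $[a]$ is the $a$-dimensional irreducible representation of $\mathrm{SL}_2$. We omit $\tau_i$ if it is trivial.

The parameter is *elliptic* if its summands are distinct and of symplectic type. Its centraliser $Z_\psi$ is then generated by one sign $z_i$ for each summand. Arthur's character is

$$\varepsilon_\psi(z_i)=\prod_{j:\ a_j\not\equiv a_i\ (2)}\varepsilon(\tfrac12,\tau_i\times\tau_j)^{\min(a_i,a_j)}. \tag{5}$$

At each place $v$, the endoscopic character identities define a packet $\Pi_{\psi_v}$ and characters $\langle\cdot,\pi_v\rangle$ of $Z_\psi$. The *multiplicity formula* for an elliptic $\psi$ says that its part of the discrete spectrum is the sum of those $\bigotimes\pi_v$, with $\pi_v\in\Pi_{\psi_v}$, for which

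$$\prod_v\langle\cdot,\pi_v\rangle=\varepsilon_\psi. \tag{6}$$

For the definite groups $\mathrm{SO}(l^\perp)$, Taïbi [28] proved that this describes the whole spectrum.

We use the following facts at a prime $p$. We write $\phi_\psi$ for the Langlands parameter attached to $\psi_p$.

**(P1)** The packet is multiplicity free [17]. It contains the $L$-packet of $\phi_\psi$, compatibly with the characters [1, proposition 7.4.1].

**(P2)** The Langlands parameter of a member has the same infinitesimal parameter as $\phi_\psi$, and its orbit contains that of $\phi_\psi$ in its closure [12]. In particular, the rank of its monodromy operator is at least that for $\phi_\psi$.

**(P3)** Suppose that $\psi_p=\psi'_p\oplus\mu[a]\oplus\mu^{-1}[a]$ for a character $\mu$. Then the packet consists of the constituents of $\operatorname{Ind}(\mu\circ\det_a\otimes\sigma)$ for $\sigma\in\Pi_{\psi'_p}$, and their characters restrict to $\langle\cdot,\sigma\rangle$ [1, proposition 2.4.3].

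At the real place, let $D_t$ be the two-dimensional discrete series parameter with infinitesimal character $\pm t$. Suppose that

$$\psi_\infty=\bigoplus_iD_{t_i}[a_i]\oplus\psi_u,\qquad t_1\ge t_2\ge\dots>0, \tag{7}$$

where all summands are symplectic and $\psi_u$ is a sum of terms $[2h]$. When two $t_i$ are equal we put the larger $a_i$ first. We use the description of the packet by Mœglin and Renard [18], [19], [20].

**(R)** The packet consists of the representations obtained by cohomological induction, in the weakly fair range, from the Levi subgroups $\prod_i\mathrm U(a_i-c_i,c_i)\times\mathrm{SO}(V_0)$. On the unitary factors one takes the characters prescribed by the $t_i$. On $\mathrm{SO}(V_0)$ one takes a member of $\Pi_{\psi_u}$.

If $\psi_u$ has at most one summand, the packet is a translate of an Adams–Johnson packet and has the same signs; for these see [28, section 3]. For our groups they are as follows. Let the summands of (7) occupy the positions $n,n-1,\dots,1$ in order. The sign of the $i$-th summand is

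$$(-1)^{c_i}\prod(-1)^\nu, \tag{8}$$

where $\nu$ runs over its $a_i$ positions. The sign of $\psi_u$ is determined by the condition that the product of all signs is 1.

## 3 Modular forms of low weight: local part

### 3.1 The finite primes

In this section $N=U^n\oplus\langle\pm2d\rangle$ is a lattice over $\mathbb Z_p$.

**Lemma 3.1.** *Let $I=\operatorname{Ind}(\tau_1\otimes\dots\otimes\tau_r\otimes\sigma)$ be induced from an irreducible representation of a Levi subgroup $\prod\mathrm{GL}_{a_i}\times\mathrm{SO}(N')$. If $I$ has a $K_p(N)$-fixed vector, then the $\tau_i$ are unramified and $\sigma$ has a $K_p(N')$-fixed vector. If the $\tau_i$ are unramified and $N'$ has rank at least 3, then*

$$I^{K_p(N)}\cong\sigma^{K_p(N')},$$

*compatibly with $\iota$.*

*Proof.* The lattice $N$ is maximal, since $p^2\nmid d$. So every primitive isotropic sublattice $X$ gives a splitting $N=(X\oplus X^\vee)\oplus N'$, and $\mathrm O(N)$ is transitive on isotropic flags of a given type. The stabiliser of any flag in $K_p(N)$ projects onto $\prod\mathrm{GL}_{a_i}(\mathbb Z_p)\times K_p(N')$. This proves the first statement.

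If $N'$ contains $U$, then $\mathrm O(N)=K_p(N)\mathrm O(N')$, so $K_p(N)$ is itself transitive. Evaluation at the identity gives the isomorphism. It commutes with $\iota$ because we may take $s_p\in\mathrm O(N')$. □

**Lemma 3.2.** *Let $\pi$ be an irreducible representation with a $K_p(N)$-fixed vector. Its Langlands parameter is trivial on inertia and has monodromy of rank at most 1. The monodromy is zero if $p\nmid d$.*

*Proof.* Only the case $p\mid d$ needs an argument. By the Langlands classification, $\pi$ is a constituent of $\operatorname{Ind}(\delta_1\otimes\dots\otimes\delta_r\otimes\sigma)$ with essentially square-integrable factors, and its parameter is the corresponding sum. By lemma 3.1, the $\delta_i$ are unramified characters and $\sigma$ has a paramodular fixed vector. In particular, $\sigma$ has an Iwahori-fixed vector.

Again by lemma 3.1, $\sigma$ does not embed in any $\operatorname{Ind}(\delta\otimes\sigma')$ with $\delta$ essentially square-integrable on $\mathrm{GL}_a$, $a\ge2$. By the classification of discrete series [21], $\sigma$ is therefore strongly positive, with all segments of length one. So it has at most one Jordan block for each of the two unramified characters of order dividing 2, and each block has size 2.

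If both blocks occur, then $\sigma$ is the representation of type Va of $\mathrm{SO}_5$. This has no paramodular vector of level $p$ [25, appendix A]. Hence there is at most one block. □

**Proposition 3.3.** *Let $\psi=\bigoplus\tau_i[a_i]$ have an infinitesimal character with entries in $\frac12+\mathbb Z$, of absolute value at most $17/2$. Suppose that every $\Pi_{\psi_p}$ has a member with a $K_p$-fixed vector. Then $a_i\ge2$ implies $\tau_i\in\{1,\Delta_{12},\Delta_{16}\}$. Moreover, $\psi_\infty$ has the form (7).*

*Proof.* By (P2) and lemma 3.2, each $\tau_{i,p}$ has a parameter that is trivial on inertia. If $e_i$ is the rank of its monodromy, then $\sum a_ie_i\le1$. So $\tau_i$ has level one whenever $a_i\ge2$.

Such a $\tau_i$ is algebraic of motivic weight at most 16. By [5, theorem F], the only cuspidal representations of level one with this property are $1$, $\Delta_{12}$ and $\Delta_{16}$.

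If $a_i=1$, then $\tau_{i,\infty}$ is generic and unitary, so its exponents have absolute value less than $1/2$. They lie in $\frac12\mathbb Z$ and hence vanish. Thus $\tau_{i,\infty}$ is a sum of terms $D_t$ with $t\in\frac12+\mathbb Z$. □

### 3.2 The real place

**Proposition 3.4.** *Let $\psi$ be as in proposition 3.3, with infinitesimal character (3), and suppose $\psi\ne[18]\oplus[2]$. Then $\pi_k$ occurs in $\Pi_{\psi_\infty}$ exactly in the following cases:*

*(a) $k\ge10$ and $\psi_\infty=D_\kappa\oplus[18]$;*

*(b) $\psi=\Delta_w[19-w]\oplus\psi'$, where $w\in\{12,16\}$ and $k\ge w$.*

*It then occurs once. In case (a), its sign on $D_\kappa$ is $-1$. In case (b), its signs on $\psi'_\infty$ are those of the representation $\mathcal H_{k-w}$ of the compact group $\mathrm{SO}(2w-17)$.*

*Proof.* We count the type $(k;0)$ in each representation in (R), using Blattner's formula [15]. Use coordinates $(x_0;x_1,\dots,x_9)$ for $\mathrm{SO}(2)\times\mathrm{SO}(19)$. The *entries* of a weight will mean its last nine coordinates, after adding $(17/2,\dots,1/2)$. A term in Blattner's formula contributes the trivial representation of $\mathrm{SO}(19)$ only if its entries are a signed permutation of $(17/2,\dots,1/2)$.

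Exactly one factor of the Levi subgroup is noncompact. Suppose that $x_i$ belongs to a unitary factor preceding it. The roots of $\mathfrak u\cap\mathfrak p$ involving $x_i$ are then $x_i\pm x_0$. So if $\Lambda_i$ is the corresponding entry of the infinitesimal character, every term has $i$-th entry

$$\Lambda_i+1+h,\qquad h\ge0, \tag{9}$$

where $h$ counts the roots $x_i\pm x_0$ used.

Suppose first that $17/2$ belongs to $\psi_u$, so that $\psi_\infty=D_\kappa\oplus[18]$. The Levi subgroup $\mathrm U(0,1)\times\mathrm{SO}(19)$ gives $\pi_{19/2+\kappa}$, which equals $\pi_k$ exactly when $k\ge10$. Its sign is $-1$ by (8). For $\mathrm U(1)\times\mathrm{SO}(17,2)$, a contributing term has $h\le7$ in (9). Its $\mathrm{SO}(2)$-weight is at most $h$, and so less than $k$. This gives (a).

Otherwise $17/2$ belongs to a summand $D_t[b+1]$, with segment of entries

$$B=\{\tfrac{17}2,\tfrac{15}2,\dots,c\},\qquad c=\tfrac{17}2-b.$$

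Since only $\kappa$ is repeated in (3), either this summand comes first in (7), or it is preceded only by $D_\kappa$, with $\kappa\in B$. If the noncompact factor comes after $B$, then (9) gives an entry at least $19/2$, and nothing contributes. Three possibilities remain.

*(i) $B$ comes first and is noncompact.* By induction in stages, we induce from $\mathrm U(b,1)\times\mathrm{SO}(19-2b)$. The result is zero unless the remaining entries of (3) are distinct, that is, unless $\kappa\in B$. In that case the representation of $\mathrm{SO}(19-2b)$ is $\mathcal H_j$, with $j=\kappa-c$. Since $\kappa\ne17/2$, we have $b\ge1$. By proposition 3.3, the summand comes from $\Delta_w[19-w]$ with $w=18-b$. It follows that $k=w+j$.

Let $q$ be the standard character of $\mathrm{SO}(2)$ and $W$ the standard representation of $\mathrm U(b)$. The inducing representation, twisted by $\bigwedge^{\mathrm{top}}(\mathfrak u\cap\mathfrak p)$, is $q^w\mathcal H_j$. We have $\mathfrak u\cap\mathfrak p=\mathfrak p^+-qW^\vee$. Blattner's formula therefore gives the character

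$$\operatorname{Sym}(\mathfrak p^+)\cdot\sum_{i=0}^b(-1)^iq^{w+i}\,\mathcal E\Big(\textstyle\bigwedge^iW^\vee\otimes\mathcal H_j\Big), \tag{10}$$

together with its conjugate. Here $\mathcal E$ is the Borel–Weil–Bott Euler characteristic for $\mathrm{SO}(19)$.

In the $i$-th term, the first $b$ entries are $B\setminus\{c+i\}$, and the others are $c+j,c-1,\dots,1/2$. An entry is repeated unless $i=j$. For $i=j$ the Euler characteristic is $(-1)^j$ times the trivial representation. So (10) equals $q^k\operatorname{Sym}(\mathfrak p^+)$, and the induced representation is $\pi_k$.

*(ii) $D_\kappa$ comes first and is noncompact.* We induce from $\mathrm U(0,1)\times\mathrm{SO}(19)$, with the trivial representation on the second factor, and obtain $\pi_k$. As in (i), the condition $\kappa\in B$ puts us in case (b).

*(iii) $D_\kappa$ comes first and $B$ is noncompact.* We induce from $\mathrm U(1)\times\mathrm{SO}(17,2)$. The second factor carries a cohomological representation with lowest type $(17-b;1^b,0,\dots,0)$. By [29], the first $b$ coordinates of the highest weight of each of its $\mathrm{SO}(17)$-types are at least 1. This gives $b$ entries greater than $c$, and (9) gives another. The trivial representation has only $b$ such entries, so nothing contributes.

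For a parameter as in (b), exactly one of (i) and (ii) applies. It remains to compare signs with the compact group, which has rank $9-b$. In (i), the summands of $\psi'_\infty$ are compact and occupy the same positions as they do there. In (ii) the same holds except for $D_\kappa$, which is noncompact in position 10 and has sign $-1$. For the compact group it is in position $9-b\in\{3,7\}$, and again has sign $-1$. □

## 4 Modular forms of low weight: global part

### 4.1 The multiplicity formula

Taïbi's theorem assumes a regular infinitesimal character. This serves to identify the real packets and to discard the terms of the trace formula that come from Levi subgroups. We have (R) for the first purpose, and we deal with the second directly.

**Proposition 4.1.** *If $\pi=\pi_k\otimes\pi_f$ occurs in the discrete spectrum of $G$, then it has a parameter $\psi$ such that $\pi_v$ occurs in $\Pi_{\psi_v}$ for all $v$. For elliptic $\psi$, the multiplicity formula holds for the representations with real component $\pi_k$.*

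*Proof.* The discrete part $I_{\rm disc}$ of the trace formula is the trace on the discrete spectrum plus terms from proper rational Levi subgroups. The latter are linear combinations of characters of constituents of unitarily induced representations.

We claim that $\pi_k$ is not such a constituent. A factor $\mathrm{GL}_1$ would contribute a purely imaginary entry to (3). Since $G$ has rational rank 2, this leaves $\mathrm{GL}_2\times\mathrm{SO}(17)$. By Frobenius reciprocity, the type $(k;0)$ forces the representation of the compact factor $\mathrm{SO}(17)$ to be trivial. The entries for $\mathrm{GL}_2$ are then $\pm17/2$ and $\pm\kappa$. Their sum is not zero, so the central character is not unitary. This proves the claim.

So $m(\pi)$ is the coefficient of $\pi$ in $I_{\rm disc}$. Separate the stabilised trace formula according to Hecke eigenvalues and infinitesimal characters [1, sections 3.3–3.4]. The nonzero parts are indexed by parameters, and read

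$$I_{{\rm disc},\psi}(f)=\sum_{G'}\iota(G,G')\,\widehat S^{G'}_{{\rm disc},\psi}(f^{G'}).$$

The $G'$ are products of split odd orthogonal groups. By the stable multiplicity formula [1, theorem 4.1.2] and the local character identities, the right side is a linear combination of characters of members of $\bigotimes_v\Pi_{\psi_v}$. Linear independence of characters gives the first statement.

For elliptic $\psi$, the same formula and [1, lemma 4.4.1] give a member of the packet the coefficient

$$|Z_\psi|^{-1}\sum_{z\in Z_\psi}\varepsilon_\psi(z)\prod_v\langle z,\pi_v\rangle,$$

exactly as in [28, section 4]. This is 1 if (6) holds and 0 otherwise. □

### 4.2 An exceptional parameter

**Lemma 4.2.** *The parameter $[18]\oplus[2]$ does not contribute to $M_k^0$.*

*Proof.* Let $F$ be a form with this parameter. At almost every $p$, its local representation is a constituent of $I_p=\operatorname{Ind}_{\mathrm{GL}_{10}}(|\det|^4)$.

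Let $e\in L$ be primitive and isotropic, and put $M=e^\perp/\mathbb Ze$. Consider the Fourier coefficient of $F$ at a vector $\lambda\in M\otimes\mathbb Q$ of negative norm. The space $\lambda^\perp$ is positive definite of dimension 18, so its signed discriminant is negative. We may therefore choose $p$ so that $\lambda^\perp$ is not split over $\mathbb Q_p$.

The representation $I_p$ consists of sections of a line bundle on the variety of maximal isotropic subspaces $X$. The group $M\otimes\mathbb Q_p$ acts by Eichler transvections. If $e\in X$, the whole group fixes $X$. Otherwise $X$ is fixed by the image of $X\cap e^\perp$, which is isotropic of dimension 9 and so is not contained in $\lambda^\perp$.

Thus the character defined by $\lambda$ is nontrivial on every stabiliser. The corresponding twisted Jacquet module of $I_p$ vanishes, and so does the Fourier coefficient. Hence the Fourier expansion of $F$ is supported on isotropic vectors. A nonzero form with this property has weight $0$ or $17/2$ [3], so $F=0$. □

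### 4.3 The spaces of modular forms

**Theorem 4.3.** *Let $d$ be squarefree and $1\le k\le17$. Then*

$$\begin{aligned}
M_k(\Gamma,1)&\cong J_{k-8,d}\oplus A^8_{k-12}(1)\oplus A^{16}_{k-16}(1),\\
M_k(\Gamma,\det)&\cong A^8_{k-12}(\det)\oplus A^{16}_{k-16}(\det).
\end{aligned}$$

*The summand $J_{k-8,d}$ is embedded by the Gritsenko lift. An eigenform $\varphi$ in $A^8_{k-12}$ or $A^{16}_{k-16}$ corresponds to an eigenform whose standard $L$-function is, respectively,*

$$L(s,\varphi)\prod_{i=-3}^{3}L(s+i,\Delta_{12})\qquad\text{or}\qquad L(s,\varphi)\prod_{i=-1}^{1}L(s+i,\Delta_{16}). \tag{11}$$

*Proof.* Both sides vanish for $k\le8$. For $k\ge9$ we first compute $M_k^0$ from (4). By proposition 4.1, lemma 4.2 and section 3, only the parameters in cases (a) and (b) of proposition 3.4 contribute. These cases, and the two values of $w$, are mutually exclusive because $17/2$ occurs only once in (3).

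*Case (b).* Write $\psi=\Delta_w[19-w]\oplus\psi'$ and $m=2w-16$. The parameter $\psi'$ has the infinitesimal character of $\mathcal H_{k-w}$, which is regular. So its summands are distinct and self-dual, and both $\psi'$ and $\psi$ are elliptic. Conversely, every elliptic parameter $\psi'$ for $\mathrm{SO}_{m-1}$ with this infinitesimal character gives such a $\psi$.

We compare the contribution of $\psi$ to $M_k^0$ with that of $\psi'$ to $A^m_{k-w}$. Both vanish unless $\psi'$ satisfies the conclusion of proposition 3.3, so assume that it does. The group $Z_\psi$ is generated by $Z_{\psi'}$ and $-1$, and both sides of (6) are trivial on $-1$. It therefore suffices to compare the two conditions (6) on $Z_{\psi'}$.

- By (5), $\varepsilon_\psi$ and $\varepsilon_{\psi'}$ can differ only at a summand $\tau[a]$ with $a$ even. There $\tau=1$, and $\varepsilon(\frac12,\Delta_w)=1$ because $4\mid w$. So they agree.
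- The characters at the real place agree by proposition 3.4.
- At a prime $p$, we have $\Delta_{w,p}=\mu\oplus\mu^{-1}$ with $\mu$ unramified. By (P3) and lemma 3.1, the two packets have the same fixed vectors for each character of $Z_{\psi'}$, compatibly with $\iota$.

So the two contributions are isomorphic, and their $L$-functions are related by (11). Summing over $\psi'$ gives $A^m_{k-w}$. Since $w$ is even, lemma 2.1 shows that the isomorphism respects the characters $1$ and $\det$.

*Case (a).* Here $\psi=\tau\oplus[18]$. By (P2) and lemma 3.2, $\tau$ comes from a newform of weight $2k-18$, trivial character and level dividing $d$. We claim that each finite packet has at most one line of $K_p$-fixed vectors, and that the member containing it has trivial character.

If $\tau_p$ is unramified, this follows from (P3) and lemma 3.1, because the packet of $[18]$ is the trivial representation.

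Otherwise $\tau_p$ is an unramified twist of the Steinberg representation. By (P2) and lemma 3.2, a member with a fixed vector has Langlands parameter $\phi_\psi$. The $L$-packet of $\phi_\psi$ has a single member, with trivial character. Its standard module is induced from unramified characters and the representation $\tau_p$ of $\mathrm{SO}_3$, so it has one line of fixed vectors by lemma 3.1. With (P1), this proves the claim.

Condition (6) now reads $\varepsilon(\frac12,\tau)=-1$. So case (a) contributes at most the number of newforms of weight $2k-18$, level dividing $d$ and sign $-1$. By [26], this number is $\dim J^{\rm cusp}_{k-8,d}$.

On the other hand, multiplication by the Jacobi theta function of $2E_8$, followed by the Gritsenko lift, embeds $J^{\rm cusp}_{k-8,d}$ in $M_k^0\cap M_k(\Gamma,1)$. The lifts have parameters of type (a) [8], [27]. So they fill this part.

*The value at the 0-cusp.* The quotient $M_k/M_k^0$ has dimension at most 1, and vanishes for odd $k$. For $k=12,14,16$ it is spanned by the lift of the Jacobi Eisenstein series.

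Suppose that a form of weight 10 had a nonzero value at the 0-cusp. We may take it to have trivial character, since a reflection fixes that cusp. Its value at the standard 1-cusp is then a nonzero multiple of $E_{10}$. By the symmetry of the Fourier–Jacobi expansion, its first Fourier–Jacobi coefficient gives an element of $J_{2,d}$ with nonzero constant term. Setting $z=0$ gives a nonzero modular form of weight 2 and level one, which is impossible.

Thus $M_k/M_k^0\cong J_{k-8,d}/J^{\rm cusp}_{k-8,d}$ in every case. □

### 4.4 Examples: computing dimensions

The stabiliser of $l\in E_8$ is the Weyl group of the roots orthogonal to $l$. Let $e_1(l),\dots,e_7(l)$ be its degrees as a reflection group on $l^\perp$. Its anti-invariants are the invariants times the product of the positive roots. Hence

$$\sum_j\dim A^8_j(\det)\,t^j=\sum_{l}\frac{t^{r(l)}(1-t^2)}{\prod_i(1-t^{e_i(l)})}, \tag{12}$$

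where $l$ runs over the primitive dominant vectors of norm $2d$. For the trivial character, omit $t^{r(l)}$.

**Example 4.4.** For $d=1$ there is one pair $(E,l)$ of rank 8 and there are two of rank 16. The spaces $M_k(\Gamma,1)$ have dimensions $2,1,3$ for $k=12,14,16$. They vanish for all other $1\le k\le17$.

**Example 4.5.** The shortest strictly dominant vector of $E_8$ is the Weyl vector $\rho$, of norm 620. So $d=310$ is the least squarefree $d$ with $M_{12}(\Gamma,\det)\ne0$, and there the space is spanned by $\Psi_\rho$.

The lattice $E_8$ has $240\sigma_3(d)$ vectors of norm $2d$, and only $O(d^{5/2})$ of them are orthogonal to a root. As $d$ grows through squarefree values, we get

$$\dim M_{12}(\Gamma,\det)\sim\sigma_3(d)/2903040.$$

### 4.5 Application to quasi-pullbacks

From now on $d$ is arbitrary unless stated otherwise. Let $\Lambda=2U\oplus3E_8$. The form $\Phi_{12}$ on $\Lambda$ has character $\det$, and its divisor is the sum of the root hyperplanes [3].

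A primitive $l\in E_8$ of norm $2d$ embeds $L$ in $\Lambda$ with complement $l^\perp$. Given $P\in\mathcal H_j(l^\perp)$, extend $\Phi_{12}$ locally off the isotropic cone, apply $P(\partial)$, and restrict to the cone of $L$. Since $P$ is harmonic, the result does not depend on the extension. It lies in $M_{12+j}(\Gamma,\det)$; compare [30].

Summing over the orbits of $l$, with weights $|\operatorname{Aut}(E_8,l)|^{-1}$, gives a map

$$\beta_j:A^8_j(\det)\to M_{12+j}(\Gamma,\det).$$

It sends the product of the positive roots of $l^\perp$ to a nonzero multiple of $\Psi_l$.

**Theorem 4.6.** *For all $d$ and $j$, the map $\beta_j$ sends an eigenform $\varphi$ either to zero or to an eigenform with standard $L$-function $L(s,\varphi)\prod_{i=-3}^3L(s+i,\Delta_{12})$.*

*Proof.* Every form of character $\det$ on $\Lambda$ is divisible by $\Phi_{12}$. So $\Phi_{12}$ spans its space and is an eigenform. It is square-integrable by the criterion used in section 2.1.

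Its boundary value is $\Delta_{12}$ times the function on oriented Niemeier lattices that is supported on the Leech lattice. That function has parameter $\Delta_{12}[12]$ [5, section 7.5], and the boundary exponent is $-13/2$. So $\Phi_{12}$ has the Satake parameters of $\Delta_{12}[14]$.

Fix $p\nmid2d$ and write $\Delta_{12,p}=\mu\oplus\mu^{-1}$. The representation $I=\operatorname{Ind}_{\mathrm{GL}_{14}}(\mu\circ\det)$ of $\mathrm O(\Lambda\otimes\mathbb Q_p)$ is unitary and has the same Satake parameter. Hence it contains the local representation generated by $\Phi_{12}$.

Put $V=L\otimes\mathbb Q_p$ and $R=l^\perp\otimes\mathbb Q_p$. By Witt's theorem, the maximal isotropic subspaces $X\subset V\oplus R$ with $X\cap R=0$ form one dense orbit of $\mathrm O(V)\times\mathrm O(R)$. For such an $X$, the space $X_0=X\cap V$ has dimension 7, and $X/X_0$ is the graph of an anti-isometry $X_0^\perp/X_0\to R$. Restriction to this orbit gives an equivariant injection

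$$I\hookrightarrow\operatorname{Ind}_{\mathrm{GL}_7\times\mathrm O(R)}^{\mathrm O(V)}\big(\mu\circ\det\otimes\,C^\infty(\mathrm O(R))\big).$$

No shift occurs, because the normalising character is $|\det|^{13/2}$ on both sides.

A vector fixed by both maximal compact subgroups is determined by its value at the identity, which is a bi-invariant function on $\mathrm O(R)$. A Hecke operator $T$ of $\mathrm O(V)$ acts on this value from the left, through its constant term $T'$ evaluated at $\mu\circ\det$. On bi-invariant functions the left and right actions of $T'$ agree, since the Hecke algebra is commutative and its double cosets are stable under inversion.

So $T\Phi_{12}=T'\Phi_{12}$. On Satake parameters, $T\mapsto T'$ corresponds to adding $\mu[7]\oplus\mu^{-1}[7]$.

Adelically, $\beta_j(\varphi)$ is the integral of $\varphi(h)(\partial)\Phi_{12}(g,h)$ over the automorphic quotient of $\mathrm O(l^\perp)$. Moving $T'$ across this integral gives $T\beta_j(\varphi)=\beta_j(T'\varphi)$. □

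**Question 4.7.** Is $\beta_j$ injective? For squarefree $d$ and $j\le3$, its source and target are isomorphic by theorem 4.3. A positive answer would therefore give explicit bases.

### 4.6 Application to the forms used for the Kodaira dimension

We write $\omega_1,\dots,\omega_8$ for the fundamental weights of $E_8$, in Bourbaki's numbering.

**Theorem 4.8.** *Let $d$ be squarefree. Let $k\le15$, or let $k\le17$ and $d<500$. There is a nonzero form of character $\det$ and weight at most $k$ if and only if some $l\in E_8$ of norm $2d$ has $12+r(l)\le k$.*

*Proof.* By theorem 4.3 and (12), we need only show that $A_j^{16}(\det)=0$ for $j\le1$ and $d<500$. A nonzero element requires a vector $l$ orthogonal to at most one positive root.

In $2E_8$, such a vector has norm at least $\rho^2+\min_i(\rho-\omega_i)^2=620+380=1000$. In $D_{16}^+$, its coordinates take at least 15 distinct absolute values, so its norm is at least $\sum_{i=0}^{14}i^2=1015$. □

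So for squarefree $d<500$, a form of character $\det$ can add a new degree to those reached by quasi-pullback in the general type criterion of [9] only if its weight is exactly 18.

**Theorem 4.9.** *The quasi-pullbacks of weight 19 for $d=40,42,43$, and of weight 18 for $d=46$, are Hecke eigenforms.*

*Proof.* By theorem 4.6 it suffices to show that $A^8_7(\det)$, respectively $A^8_6(\det)$, has dimension 1. Table 1 lists one contributing orbit in each case.

Table 1: Orbit sizes and numbers of vectors of norm $2d$, divided by 240.

| $d$ | $l$ | roots of $l^\perp$ | orbit | all vectors |
|---|---|---|---|---|
| 40 | $\omega_4+\omega_7+\omega_8$ | $2A_2+A_1$ | 40320 | 73710 |
| 42 | $\omega_1+\omega_2+\omega_6+\omega_8$ | $A_3+A_1$ | 60480 | 86688 |
| 43 | $\omega_3+\omega_5+\omega_8$ | $2A_2+A_1$ | 40320 | 79508 |
| 46 | $\omega_1+\omega_4+\omega_7$ | $A_2+3A_1$ | 60480 | 109512 |

A parabolic subgroup of $W(E_8)$ with at most 7 reflections has order at most 72. With at most 6 reflections, it has order at most 48. In the units of the table, a second contributing orbit would thus have size at least 40320 in the first three cases and at least 60480 in the last. The last column leaves no room for it. □
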